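\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\uS}{\mathbb S^n}
\newcommand{\St}{\mathbb S^n_\theta}
\newcommand{\W}{\mathcal W_\theta}
\newcommand{\M}{\mathcal M_\theta}
\newcommand{\Hn}{\mathcal H^n}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title[The capillary $L_p$ dual Minkowski problem]
{The capillary $L_p$ dual Minkowski problem for all contact angles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n\geq2$ and $p>q$. We show that the capillary $L_p$ dual Minkowski
problem in $\R^{n+1}$ is classically solvable for every positive smooth
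function if and only if the contact angle is at most $\pi/2$. For an obtuse
angle, the solvable data are nowhere dense in $L^r$ for every finite $r$.
For every angle in $(0,\pi)$, we give a necessary and sufficient condition
on a measure for the existence of a generalized solution, which is unique.
For smooth data and an obtuse angle, this solution is classical exactly when
its contact line is $C^{1,\alpha}$ for some $\alpha>n/(n+2)$. We also prove
nonexistence at obtuse angles for all $p\geq1$ and $q\in\R$. This answers
negatively the open obtuse case of the capillary Minkowski and
$L_p$-Minkowski problems for $p\geq1$.
\end{abstract}

\maketitle
{\small\noindent{\bf Keywords}: $L_p$ dual Minkowski problem, capillary
hypersurface, obtuse contact angle, Monge--Amp\`ere equation, boundary
regularity.

\noindent{\bf MSC 2020}: Primary 52A20, 35J96. Secondary 35J66, 53C45.}

\section{Introduction}
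Minkowski-type problems ask which measures on the unit sphere arise from
convex bodies by a given geometric construction. In the classical problem the
construction is the surface area measure; see \cite{Sch14} for its history.
Lutwak \cite{Lut93} weighted this measure by a power of the support function,
and Huang, Lutwak, Yang and Zhang \cite{HLYZ16} brought in powers of the
radial function. Both weights appear in the $L_p$ dual curvature measures of
Lutwak, Yang and Zhang \cite{LYZ18}. For $p>q$, Huang and Zhao \cite{HZ18}
showed that every positive smooth density comes from exactly one smooth closed
convex hypersurface. For general measures, see also \cite{Zha17,BF19,WZ21}.

\subsection{The capillary $L_p$ dual Minkowski problem}
Throughout the paper $n\geq2$. We write $x=(x',x_{n+1})\in\R^n\times\R$,
denote the standard basis by $E_1,\ldots,E_{n+1}$, and put $e=-E_{n+1}$.
A convex hypersurface in $\{x_{n+1}\geq0\}$ is \emph{capillary} if it meets
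$\{x_{n+1}=0\}$ at a constant angle $\theta\in(0,\pi)$. Its normals fill
the cap
\[
 \St=\{z\in\uS:z_{n+1}\geq\cos\theta\},
\]
which is a translate of the cap $C_\theta$ of \cite{MWW25a,Gao26}. Let
$\sigma$ be the round metric and $\mu$ the outer unit conormal of
$\partial\St$. The capillary $L_p$ dual Minkowski problem, posed by Gao
\cite{Gao25}, is the boundary value problem
\begin{equation}\label{Eq}
\left\{
\begin{aligned}
 \det(\nabla^2h+h\sigma)&=fh^{p-1}\bigl(h^2+|\nabla h|^2\bigr)^{\frac{n+1-q}2}
   &&\text{in }\St,\\
 \nabla_\mu h&=\cot\theta\,h&&\text{on }\partial\St .
\end{aligned}\right.
\end{equation}
A \emph{classical solution} is a positive $h\in C^2(\St)$ that satisfies
\eqref{Eq} and has $A:=\nabla^2h+h\sigma>0$. We call $f$ \emph{even} if
$f(-z',z_{n+1})=f(z',z_{n+1})$.

Mei, Wang and Weng solved the case $p=1$, $q=n+1$ for $\theta\leq\pi/2$
\cite{MWW25a}, and treated $p>1$, $q=n+1$ for $\theta<\pi/2$ \cite{MWW25b}.
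Further results for acute angles are in \cite{HHI25,DLL26}. For $p>q$ and
$\theta<\pi/2$, Gao proved existence and uniqueness for every positive smooth
$f$, first for $q\leq1$ \cite{Gao25} and then for all $q$ when $n\geq3$
\cite[Theorem 1.1]{Gao26}. Hu, Hu and Yang \cite[Theorem 1.2]{HHY26}
obtained this for all $n\geq2$, together with results for even data when
$1<p\leq q$.

The boundary $C^2$ estimates in \cite{Gao26,HHY26} require $\cot\theta>0$,
although the lower-order estimates of \cite{Gao26} hold for every angle.
Already for $q=n+1$, the obtuse case is recorded as open in
\cite{MWW25b,HHI25}. This leads to the following question.

\begin{quote}
\emph{For which contact angles is Eq.\ \eqref{Eq}, with $p>q$, solvable for
every positive smooth $f$, and what is true at the other angles?}
\end{quote}

\subsection{Main results}
Our first theorem gives the exact range of angles.

\begin{theorem}\label{main}
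Let $n\geq2$, $p>q$ and $\theta\in(0,\pi)$. Then Eq.\ \eqref{Eq} has a
classical solution for every positive smooth $f$ if and only if
$\theta\leq\pi/2$. More precisely, let $f$ be positive and smooth on $\St$.
\begin{enumerate}
\item[(i)] If $\theta\leq\pi/2$, there is a unique classical solution, and it
is smooth up to the boundary.
\item[(ii)] If $\theta>\pi/2$, then for every $\ep>0$ there is a smooth
$\tilde f$ with
\[
 0<\tilde f\leq f,\qquad \int_{\St}(f-\tilde f)\,d\sigma<\ep,
\]
for which there is no classical solution. If $f$ is even, $\tilde f$ can be
chosen even. Moreover, for $1\leq r<\infty$ the solvable data are nowhere
dense among the positive smooth functions with the $L^r$ topology.
\end{enumerate}
\end{theorem}

Existence and uniqueness hold at every angle once the boundary condition is
relaxed. For a positive continuous function $g$ on $\St$, set
\[
 [g]=\{x\in\R^{n+1}:x_{n+1}\geq0,\ \ip xz\leq g(z)\text{ for all }z\in\St\}.
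\]
Let $\W$ be the family of these convex bodies, with the Hausdorff metric.
For $K\in\W$ put $\Sigma_K=\partial K\cap\{x_{n+1}>0\}$ and
$F_K=K\cap\{x_{n+1}=0\}$. We call the relative boundary $\partial F_K$ the
\emph{contact line}. With $\nu$ the outer unit normal, define
\begin{equation}\label{mK}
 m_K(B)=\int_{\{x\in\Sigma_K:\,\nu(x)\in B\}}
        \ip x\nu^{1-p}|x|^{q-n-1}\,d\Hn,\qquad B\subset\St\text{ Borel}.
\end{equation}
Up to the fixed weight $(1-z_{n+1}\cos\theta)/(n+1)$, this is the capillary
$(p,q)$-th dual curvature measure of \cite{Gao25,Gao26}. We call $K$ a
\emph{generalized solution} of Eq.\ \eqref{Eq} if $m_K=f\,d\sigma$. Every
classical solution gives a generalized one; see Lemma \ref{classical}.

Let $\uS_+$ be the closed upper hemisphere. Denote by $\M$ the set of finite
Borel measures $m$ on $\St$ such that
\begin{equation}\label{H}
 m(\{z:\ip zu>0\})>0\qquad\text{for every }u\in\uS_+ ,
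\end{equation}
with the topology of weak convergence.

\begin{theorem}\label{weak}
Let $p>q$ and $\theta\in(0,\pi)$. A finite Borel measure $m$ on $\St$ equals
$m_K$ for some $K\in\W$ if and only if it satisfies \eqref{H}. The body $K$
is unique, and $K\mapsto m_K$ is a homeomorphism from $\W$ onto $\M$.
\end{theorem}

In particular, every positive smooth $f$ has a unique generalized solution.
At obtuse angles, a singular contact line is the only obstruction to
classical solvability.

\begin{theorem}\label{reg}
Let $p>q$ and $\theta\in(\pi/2,\pi)$. Let $f$ be positive and smooth, and let
$K$ be the generalized solution. Then its support function $h_K$ is smooth
and solves the first equation of \eqref{Eq}, with $A>0$, in the interior of
$\St$. Furthermore, the following are equivalent:
\begin{enumerate}
\item[(a)] Eq.\ \eqref{Eq} has a classical solution;
\item[(b)] $\partial F_K$ is of class $C^{1,\alpha}$ for some
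$\alpha\in(\frac n{n+2},1]$;
\item[(c)] $h_K|_{\St}$ is a classical solution, smooth up to the boundary.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{rot}
Let $p>q$ and $\theta\in(\pi/2,\pi)$. Eq.\ \eqref{Eq} has a unique smooth
classical solution for every positive smooth $f$ that depends only on
$z_{n+1}$, and for all smooth data sufficiently close to such an $f$ in
$C^{0,\gamma}$, where $0<\gamma<1$.
\end{corollary}

The failure at obtuse angles is not confined to $p>q$.

\begin{theorem}\label{other}
Let $p\geq1$, $q\in\R$ and $\theta\in(\pi/2,\pi)$. There is an even positive
smooth $f$ with $\int_{\St}z_{n+1}f\,d\sigma>0$ such that, for every
$\lambda>0$, Eq.\ \eqref{Eq} with datum $\lambda f$ has no classical solution.
\end{theorem}

\begin{remark}
For $p=1$ and $q=n+1$, the divergence theorem imposes
$\int z'f\,d\sigma=0$ and $\int z_{n+1}f\,d\sigma=\Hn(F_K)>0$. The function in
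Theorem \ref{other} meets both conditions. Positivity of $h$ is no restriction
here, since a solution can be translated horizontally. Hence the existence
theorem of \cite{MWW25a} does not extend to any obtuse angle, even if the
second condition is added. Likewise, none of the existence statements in
\cite[Theorem 1.1]{MWW25b} and \cite[Theorem 1.2]{HHY26} extends.
\end{remark}

\begin{remark}
The acute case of Theorem \ref{main}(i) is quoted from \cite{Gao26,HHY26}.
Reflection is mentioned as the approach to $\theta=\pi/2$ in
\cite{MWW25b,HHY26}; we carry it out without compatibility conditions on $f$.
We do not claim that the exponent $n/(n+2)$ is optimal. We also leave open
nonexistence at obtuse angles in the remaining range $p<1$, $p\leq q$.
\end{remark}

\subsection{Outline of the proof}
Theorem \ref{weak} follows from $C^0$ bounds that are stable under weak
convergence, a monotone construction of polytopes in the manner of
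Aleksandrov and Pogorelov, and a comparison principle. The last of these
adapts the uniqueness arguments for closed bodies in \cite{Zha17,LYZ18,WZ21}.

The counterexamples come from the non-convexity of an obtuse cap: the shorter
arc between two of its boundary points leaves it. If $K$ is a classical
solution and $\xi$ is a suitable small horizontal vector, the body
\[
 K_\xi=(K+\xi)\cap(K-\xi)
\]
has a ridge above the plane with normals outside $\St$. No limit of classical
solutions has such a ridge. By Theorem \ref{weak}, no datum close to
$m_{K_\xi}$ is classically solvable. The mechanism is that of Caffarelli's
discontinuous optimal map onto a non-convex domain \cite{Caf92}; for the
link between Gauss maps and optimal transport, see \cite{Oli07}.

For Theorem \ref{reg}, we reflect each boundary section of the support
function across a hyperplane lying just outside the cap. Condition (b) makes
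the resulting error in the Monge--Amp\`ere measure decay like a power of the
height of the section. The perturbation method of Caffarelli \cite{Caf90b},
in the form given by Jian and Wang \cite{JW07}, then yields quadratic growth.
Reflected sections were used for the second boundary value problem on convex
domains by Chen, Liu and Wang \cite{CLW21}.

Section \ref{se2} collects the geometric facts and the results that we quote.
Section \ref{se3} contains the $C^0$ estimates and the proof of Theorem
\ref{weak}. Theorem \ref{reg} and Corollary \ref{rot} are proved in Section
\ref{se4}, and Theorems \ref{main} and \ref{other} in Section \ref{se5}.

\section{Preliminaries}\label{se2}
In this section $p,q\in\R$ and $\theta\in(0,\pi)$ are arbitrary. Support
functions are extended to $\R^{n+1}$ with homogeneity one. For standard facts
on convex bodies we refer to \cite{Sch14}.

\subsection{Convex bodies in the half-space}
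Every point of either of the sets $\uS_+$, $\St$ has inner product at least
$\sin\theta$ with some point of the other. Hence $K=[g]$ is bounded. It
contains a half-ball about the origin, so $h_K>0$ on $\St$, and $K=[h_K]$.
Its radial function is given by
\begin{equation}\label{rho}
 \frac1{\rho_K(u)}=\max_{z\in\St}\frac{\ip uz}{g(z)}
 =\max_{z\in\St}\frac{\ip uz}{h_K(z)},\qquad u\in\uS_+ .
\end{equation}
A maximizer is an outer normal at $\rho_K(u)u$. It is therefore unique for
almost every $u$, and we denote it by $z_K(u)$. Thus
\begin{equation}\label{hrho}
 h_K(z_K(u))=\rho_K(u)\ip u{z_K(u)}\leq\rho_K(u).
\end{equation}
Since $\ip x\nu\,d\Hn=\rho_K^{n+1}du$, formula \eqref{mK} becomes
\begin{equation}\label{mrad}
 m_K(B)=\int_{\{u\in\uS_+:\,z_K(u)\in B\}}h_K(z_K(u))^{-p}\rho_K(u)^q\,du .
\end{equation}
In particular $m_{tK}=t^{q-p}m_K$ for $t>0$.

\begin{lemma}\label{cont}
If $g_j\to g>0$ uniformly, then $[g_j]\to[g]$. If $K_j\to K$ in $\W$, then
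$m_{K_j}\to m_K$ weakly. A sequence in $\W$ with $0<c\leq h_{K_j}\leq C$ on
$\St$ has a subsequence converging in $\W$.
\end{lemma}
\begin{proof}
By \eqref{rho}, uniform convergence of $g_j$ gives uniform convergence of the
radial functions. This proves the first claim. If $K_j\to K$, then $h_{K_j}$
and $\rho_{K_j}$ converge uniformly, and $z_{K_j}\to z_K$ almost everywhere by
uniqueness of the maximizer. Dominated convergence in \eqref{mrad} gives the
second claim. In the third, the bodies are uniformly bounded, so the
$h_{K_j}$ are equi-Lipschitz. We apply the Arzel\`a--Ascoli theorem and the
first claim.
\end{proof}

\subsection{The boundary condition}
Let $\Gamma=\{z\in\R^{n+1}:z_{n+1}\geq|z'|\cot\theta\}$ be the cone over
$\St$. We call a convex body $K$ \emph{weakly capillary} if
\begin{equation}\label{C}
 h_K(z',s)=h_K(z',|z'|\cot\theta)\qquad
 \text{for all }z'\in\R^n,\ s\leq|z'|\cot\theta .
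\end{equation}
This property is preserved by dilations and by Hausdorff limits.

\begin{lemma}\label{ridge}
If $K$ is weakly capillary, $x\in\partial K$ and $x_{n+1}>0$, then all outer
normals at $x$ lie in $\Gamma$. If $\theta>\pi/2$ and
$z_1,z_2\in\partial\St$ are distinct, then $z_1+z_2\notin\Gamma$.
\end{lemma}
\begin{proof}
If $z\notin\Gamma$ is a normal at $x$, then for small $\tau>0$,
\[
 \ip xz+\tau x_{n+1}\leq h_K(z+\tau E_{n+1})=h_K(z)=\ip xz,
\]
which is impossible. For the second claim, $|z_1'+z_2'|<2\sin\theta$ and
$\cot\theta<0$ give $|z_1'+z_2'|\cot\theta>2\cos\theta$.
\end{proof}

The correspondence between solutions and bodies is known
\cite[Proposition 2.6]{MWWX}. We include a proof in order to obtain \eqref{C}.

\begin{lemma}\label{classical}
Let $h$ be a classical solution of Eq.\ \eqref{Eq} and $K=[h]$. Then $h_K=h$
on $\St$, $K$ is weakly capillary, $\partial F_K$ is of class $C^2$, and
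$m_K=f\,d\sigma$. For $z\in\St$, the point $X(z)=\nabla h+hz$ is the only
point of $K$ with normal $z$, and $X$ maps the interior of $\St$ onto
$\Sigma_K$.
\end{lemma}
\begin{proof}
Let $H$ be the one-homogeneous extension of $h$ to $\Gamma$, so that $DH=X$.
On $\partial\St$ we have $X_{n+1}=\cos\theta\,h-\sin\theta\,\nabla_\mu h$.
Thus the Robin condition says that $\partial_{n+1}H=0$ on
$\partial\Gamma\setminus\{0\}$. Set $H_0(z')=H(z',|z'|\cot\theta)$. Then
$DH_0=X'$, and $D^2H_0(\zeta,\zeta)=D^2H(\hat\zeta,\hat\zeta)$, where
$\hat\zeta$ is the lift of $\zeta$ tangent to $\partial\Gamma$. This is
positive unless $\zeta$ is parallel to $z'$. Hence $H_0$ is the support
function of a $C^2$ convex body in $\R^n$, with boundary $X(\partial\St)$.

Extend $H$ by $H(z)=H_0(z')$ outside $\Gamma$. The extension is continuous,
locally convex on both sides of $\partial\Gamma$, and $C^1$ across
$\partial\Gamma\setminus\{0\}$. It is therefore convex on each line that
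avoids $0$ and meets $\partial\Gamma$ in finitely many points. By continuity
it is convex. So $H$ is the support function of a weakly capillary body $L$,
and $L\subset[h]$ because $H(e)=0$. Conversely, let $x\in[h]$ and
$z\notin\Gamma$. Writing $z=\hat z+\tau e$ with $\hat z\in\partial\Gamma$ and
$\tau>0$, we get $\ip xz\leq\ip x{\hat z}\leq H(\hat z)=H(z)$. Hence $L=K$.
Also $h_{F_K}=H_0$, since $X(\partial\St)\subset F_K\subset K$.

For a unit vector $z\neq e$, the face of $K$ with normal $z$ is $\{DH(z)\}$.
Its height $\partial_{n+1}H(z)$ vanishes outside the interior of $\Gamma$.
Inside $\Gamma$, the height increases strictly along each vertical line with
$z'\ne0$, as $A>0$, and it is positive on the axis. So
$\Sigma_K=X(\operatorname{int}\St)$. The change of variables $x=X(z)$ in
\eqref{mK} has Jacobian $\det A$ and gives $m_K=f\,d\sigma$.
\end{proof}

\subsection{The Monge--Amp\`ere equation}
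We write $Mu$ for the Monge--Amp\`ere measure of a convex function $u$.
Suppose that the surface area measure of a convex body $L$ is
$\psi\,d\sigma$ on an open set. Then the restriction of $h_L$ to a hyperplane
tangent to $\uS$ has Monge--Amp\`ere density
\begin{equation}\label{chart}
 |Z|^{-n-2}\psi(Z/|Z|)
\end{equation}
at the corresponding points $Z$ of the hyperplane.

Let $D\subset\R^n$ be bounded, open and convex, and let $u$ be convex on $D$.
We use the following results. Proofs of (M1)--(M4) can be found in
\cite{Fig17}.
\begin{enumerate}
\item[(M1)] If $u\in C(\overline D)$ vanishes on $\partial D$, then
\[
 |u(y)|^n\leq C_n(\operatorname{diam}D)^{n-1}
 \operatorname{dist}(y,\partial D)\,Mu(D),
\]
and $\sup|u|^n\leq C_n|D|\,Mu(D)$. Every finite measure on $D$ is $Mu$ for
exactly one such $u$. The comparison principle holds, and
$M(u+w)\geq Mu+Mw$.
\item[(M2)] If $Mu\geq\lambda\,dy$, then
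$\lambda|D|^2\leq C_n(\operatorname{osc}_Du)^n$.
\item[(M3)] (Caffarelli \cite{Caf90a,Caf90b,Caf91}.) Let
$\lambda\,dy\leq Mu\leq\Lambda\,dy$ with $\lambda>0$, and let $\ell$ be a
supporting affine function at $y_0$. Then $\{u=\ell\}$ is a single point or
has no extreme point in $D$. If $\{u<\ell+\delta\}\Subset D$, then $u$ is
$C^{1,\gamma}$ in $\{u<\ell+\delta/2\}$ for some $\gamma>0$. If the density
of $Mu$ is also H\"older continuous there, then $u$ has H\"older continuous
second derivatives near $y_0$. The bounds depend only on
$n,\lambda,\Lambda,\delta,\operatorname{diam}D$ and the H\"older norm and
exponent of the density.
\item[(M4)] (Pogorelov.) Suppose that $B_c\subset D\subset B_C$, that $u$ is
constant on $\partial D$, and that $Mu$ has constant density in $[c,C]$. Then
$u$ is smooth, and $D^2u$, $(D^2u)^{-1}$ and $D^3u$ are bounded in $B_{c/2}$
in terms of $n,c,C$.
\item[(M5)] (Li--Zhang \cite{LZ18}.) Let $\mathcal F$ be concave and uniformly
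elliptic, and let $\psi$ be H\"older continuous up to a smooth boundary
portion. A viscosity solution of $\mathcal F(D^2u)=\psi$ that satisfies a
smooth linear oblique condition on this portion is locally $C^{2,\gamma}$ up
to it, for some $\gamma>0$.
\end{enumerate}

\section{$C^0$ estimates and generalized solutions}\label{se3}
Condition \eqref{H} is stable in the following sense. If $m_j\to m\in\M$
weakly, then there is $\delta>0$ such that, for large $j$,
\begin{equation}\label{delta}
 m_j(\{z:\ip zu>\delta\})\geq\delta\qquad\text{for every }u\in\uS_+ .
\end{equation}
Indeed, the functions $u\mapsto\int\ip zu_+\,dm_j$ are equi-Lipschitz, so
they converge uniformly to a positive function. They are bounded above by
$\delta\,m_j(\St)+m_j(\{\ip zu>\delta\})$.

In the rest of this section $p>q$ and $\theta\in(0,\pi)$.

\begin{lemma}[{\bf $C^0$ estimate}]\label{C0}
Every $K\in\W$ satisfies
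\[
 \bigl(\min_{\St}h_K\bigr)^{p-q}\geq\frac{c(n,p,q,\theta)}{m_K(\St)}.
\]
If $m_K$ satisfies \eqref{delta}, then $\max\rho_K\leq C(n,p,q,\delta)$.
\end{lemma}
\begin{proof}
Let $r=\min_{\St}h_K=h_K(z_0)$. The set of $u\in\uS_+$ with
$\ip u{z_0}\geq\frac12\sin\theta$ has measure at least $c(n,\theta)$. On this
set, \eqref{hrho} gives
\[
 r\leq h_K(z_K(u))\leq\rho_K(u)\leq2r/\sin\theta .
\]
Hence $m_K(\St)\geq c\,r^{q-p}$ by \eqref{mrad}.

Let $R=\max\rho_K=\rho_K(u_0)$. If $\ip{z_K(u)}{u_0}>\delta$, then
$\delta R\leq h_K(z_K(u))\leq\rho_K(u)\leq R$. So \eqref{delta} and
\eqref{mrad} give $\delta\leq CR^{q-p}$.
\end{proof}

\begin{lemma}[{\bf Comparison principle}]\label{comp}
If $K,L\in\W$ and $m_K\leq m_L$, then $L\subset K$.
\end{lemma}
\begin{proof}
Let $t=\max\rho_L/\rho_K$, so that $L\subset tK$. For $0<s<t$ put
\[
 E=\{u\in\uS_+:\rho_L>s\rho_K\},\qquad B=\{z\in\St:h_L>sh_K\}.
\]
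The set $E$ has positive measure. If $z=z_L(u)\in B$, then
\[
 \rho_L(u)\ip uz=h_L(z)>sh_K(z)\geq s\rho_K(u)\ip uz,
\]
so $u\in E$. If $u\in E$ and $z=z_K(u)$, then
$h_L(z)\geq\rho_L(u)\ip uz>sh_K(z)$, so $z\in B$. By \eqref{mrad},
\[
 \int_Bh_L^p\,dm_L\leq\int_E\rho_L^q\,du,\qquad
 0<\int_E\rho_K^q\,du\leq\int_Bh_K^p\,dm_K\leq\int_Bh_K^p\,dm_L .
\]
The ratios $h_L/h_K$ on $B$ and $\rho_L/\rho_K$ on $E$ lie in $[s,t]$.
Therefore $\min\{s^p,t^p\}\leq\max\{s^q,t^q\}$. Letting $s\to t$ gives
$t^{p-q}\leq1$, that is, $t\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
\textbf{Necessity.} By \eqref{hrho},
$\ip u{z_K(u)}\geq\min_{\St}h_K/\max\rho_K>0$. Hence $\ip{u_0}{z_K(u)}>0$
for almost all $u$ near a given $u_0\in\uS_+$, and \eqref{H} follows.

\smallskip\noindent\textbf{Existence.}
Suppose first that $m=\sum_{i=1}^Na_i\delta_{z_i}\in\M$, with $a_i>0$ and
distinct $z_i$. For $t\in(0,\infty)^N$ let
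\[
 P_t=\{x:x_{n+1}\geq0,\ \ip x{z_i}\leq t_i\text{ for all }i\}.
\]
By \eqref{H} this set is bounded, so $P_t=[h_{P_t}]\in\W$. Its measure is
$\sum_iM_i(t)\delta_{z_i}$, where
\begin{gather*}
 M_i(t)=t_i^{q-p}\int_{\Omega_i(t)}\ip u{z_i}^{-q}\,du,\\
 \Omega_i(t)=\Bigl\{u\in\uS_+:\frac{\ip u{z_i}}{t_i}
       =\max_j\frac{\ip u{z_j}_+}{t_j}\Bigr\}.
\end{gather*}
The maximum equals $1/\rho_{P_t}(u)>0$, and ties occur only on a null set.
Thus $M_i$ is continuous. It is homogeneous of degree $q-p<0$. If $t_i$
decreases, then $\Omega_j(t)$ shrinks for $j\neq i$, so $M_j$ does not
increase.

The set $T=\{t:M_i(t)\leq a_i\text{ for all }i\}$ is nonempty by homogeneity.
On $T$ we have $t_i\geq h_{P_t}(z_i)\geq c>0$ by Lemma \ref{C0}. Hence
$\sum_it_i$ attains its minimum on $T$. If $M_i(t)<a_i$ at a minimizer, we
could decrease $t_i$ and stay in $T$. So $m_{P_t}=m$.

A general $m\in\M$ is a weak limit of finitely supported measures $m_j$ on
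$\St$. For large $j$ they satisfy \eqref{delta}, so $m_j=m_{K_j}$ for some
$K_j\in\W$. By Lemmas \ref{C0} and \ref{cont}, a subsequence converges to
some $K\in\W$ with $m_K=m$.

\smallskip\noindent\textbf{Uniqueness and continuity.}
Uniqueness follows from Lemma \ref{comp}, and $K\mapsto m_K$ is continuous by
Lemma \ref{cont}. If $m_{K_j}\to m_K$, the compactness just used shows that
every subsequence of $(K_j)$ has a further subsequence converging to a body
with measure $m_K$. That body is $K$, so $K_j\to K$.
\end{proof}

\section{$C^2$ estimates}\label{se4}
We begin in the interior. Here an obtuse angle is helpful, because the
complement of the cap is convex.

\begin{lemma}[{\bf Interior regularity}]\label{interior}
Let $L$ be a convex body. Let $U$ be either $\uS$ or the interior of $\St$
with $\theta>\pi/2$, and assume $h_L>0$ on $U$. Suppose that
\[
 \int_{\{x\in\partial L:\,\nu(x)\in B\}}\ip x\nu^{1-p}|x|^{q-n-1}\,d\Hn
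 =\int_Bf\,d\sigma
\]
for all Borel sets $B\subset U$, with $f$ positive and Lipschitz. Then a
boundary point with a unit normal in $U$ has no other unit normal. Moreover
$h_L$ has locally H\"older continuous second derivatives in $U$, and it solves
the first equation of \eqref{Eq} there with $A>0$. It is smooth where $f$ is.
\end{lemma}
\begin{proof}
Locally in $U$, the surface area measure of $L$ lies between positive
multiples of $d\sigma$. The normal cone $N$ at a boundary point is closed,
convex and pointed, so it is generated by its extreme rays. Suppose that $N$
is not a ray. By \eqref{chart} and (M3), no extreme ray meets $U$. Since the
cone over $\uS\setminus U$ is convex or empty, $N$ does not meet $U$. This
proves the first claim.

Thus $h_L$ is strictly convex in the charts \eqref{chart} over $U$, and it is
locally $C^{1,\gamma}$ by (M3). The surface area measure then has the locally
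H\"older continuous density $fh_L^{p-1}|Dh_L|^{n+1-q}$. A second application
of (M3) and Schauder theory finish the proof.
\end{proof}

From now on, let $K$ and $f$ be as in Theorem \ref{reg}, write $F=F_K$, and
assume condition (b) of that theorem. Lemma \ref{interior} applies to $K$.

We first note that $K$ is weakly capillary. Let $x_0\in\partial F$, and let
$\omega\in\R^n$ be the outer unit normal of $F$ at $x_0$, which is unique
by (b). By \eqref{rho}, some $z\in\St$ has $\ip{x_0}z=h_K(z)>0$. Then $z'$ is
a positive multiple of $\omega$. So $(\omega,s_0)$ is a normal of $K$ at
$x_0$ for some $s_0\geq\cot\theta$. As $e$ is also a normal there,
\begin{equation}\label{hF}
 h_K(\omega,s)=\ip{x_0'}\omega=h_F(\omega)\qquad\text{for }s\leq\cot\theta .
\end{equation}
Every unit vector $\omega\in\R^n$ arises in this way.

Keep $x_0$ and $\omega$. For $y=(t,s)$ with $t\in\omega^\perp\subset\R^n$ and
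$s\in\R$, set
\[
 Z(y)=(\omega+t,\cot\theta+s),\qquad v(y)=h_K(Z(y))-\ip{x_0}{Z(y)} .
\]
The function $v$ is convex, Lipschitz and nonnegative, with $v(0)=0$. It is
nondecreasing in $s$, because $K\subset\{x_{n+1}\geq0\}$. The cap corresponds
to $\{s\geq\varphi(t)\}$, where
\[
 \varphi(t)=\cot\theta\,\bigl(\sqrt{1+|t|^2}-1\bigr),\qquad
 -\tfrac12|\cot\theta|\,|t|^2\leq\varphi(t)\leq0 .
\]
By \eqref{hF}, $v$ is independent of $s$ in $\{s\leq\varphi(t)\}$.
Below, $a,c,C,\gamma,\ep_0$ are positive constants independent of $x_0$, and
$c,C,\gamma$ may change from line to line.

The surface area measure of $K$ is concentrated on
$\operatorname{int}\St\cup\{e\}$. So \eqref{chart} gives
\begin{equation}\label{Mv}
 Mv=g\,\mathbf 1_{\{s>\varphi(t)\}}\,dy,\qquad
 g=|Z|^{-n-2}\,(fh_K^{p-1})(Z/|Z|)\,|X|^{n+1-q},
\end{equation}
where $X=Dh_K(Z)$. The components of $X-x_0$ in the $(t,s)$ directions form
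$Dv$. The remaining component is determined by $\ip{X-x_0}Z=v$, and
$0\leq v\leq|y||Dv|$. Hence $|X-x_0|\leq C|Dv|$ for $|y|\leq2$. Let $g_0$ be
the value of the expression for $g$ at $y=0$, $X=x_0$. Then
\begin{equation}\label{g}
 c\leq g,\,g_0\leq C,\qquad |g-g_0|\leq C(|y|+|Dv|)
 \qquad\text{in }B_2\cap\{s>\varphi(t)\}.
\end{equation}

By (b), $F$ contains $x_0'+\tau t/|t|-C\tau^{1+\alpha}\omega$ for
$0\leq\tau\leq c$. Choosing $\tau=c|t|^{1/\alpha}$ with $c$ small, we obtain
\begin{equation}\label{lower}
 v(t,s)\geq a\min\{|t|,1\}^k,\qquad k=1+\frac1\alpha .
\end{equation}
The assumption $\alpha>n/(n+2)$ is equivalent to
\begin{equation}\label{k}
 \frac{n+1}k>\frac n2 .
\end{equation}

\begin{proposition}[{\bf Boundary estimate}]\label{quad}
We have $c|y|^2\leq v(y)\leq C|y|^2$ for $s\geq0$ and $|y|\leq c$.
\end{proposition}
\begin{proof}
\textbf{Step 1. Reflected sections.}
We have $v(0,s)>0$ for $s>0$. Otherwise $x_0$ would have both $e$ and an
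interior point of $\St$ as normals, contrary to Lemma \ref{interior}. With
\eqref{lower} and the compactness of $\partial F$, this gives $v\geq c$ on
$\{|y|=1,\ s\geq0\}$. For $0<\ep\leq\ep_0$, where $\ep_0$ is small, define
\begin{gather*}
 \delta_\ep=|\cot\theta|(\ep/a)^{2/k},\qquad
 u_\ep(t,s)=v\bigl(t,\max\{s,-s-2\delta_\ep\}\bigr),\\
 D_\ep=\{u_\ep<\ep\}\subset B_2,\qquad
 D_\ep^+=D_\ep\cap\{s>0\}=\{v<\ep,\ s>0\}.
\end{gather*}
Since $v$ is convex and nondecreasing in $s$, the function $u_\ep$ is convex
and $D_{\ep/2}\subset D_\ep$. Also $u_\ep(0)=0$, and $u_\ep$ is symmetric
about $\{s=-\delta_\ep\}$.

By \eqref{lower}, points of $D_\ep$ satisfy $|t|<(\ep/a)^{1/k}$, and hence
$\varphi(t)>-\delta_\ep/2$. So, within $D_\ep$, the function $u_\ep$ is
independent of $s$ near the hyperplane of symmetry. Thus the reflection
creates no singular measure, and $Mu_\ep\leq C\,dy$ in $D_\ep$. The density
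of $Mu_\ep$ is $g$ or its reflection, except in the slab
$N_\ep=D_\ep\cap\{-2\delta_\ep\leq s\leq0\}$. By \eqref{k},
\begin{equation}\label{slab}
 |N_\ep|\leq C\ep^{(n-1)/k}\delta_\ep\leq C\ep^{n/2+\gamma}.
\end{equation}
By (M1), $\ep^n\leq C|D_\ep|^2$. By (M2), $|D_\ep^+|^2\leq C\ep^n$. Since
$|D_\ep|=2|D_\ep^+|+|N_\ep|$, we find
\begin{equation}\label{vol}
 c\,\ep^{n/2}\leq|D_\ep|\leq C\ep^{n/2}.
\end{equation}

By John's lemma there is a linear map $T_\ep$ such that
$D^*=T_\ep^{-1}D_\ep$ contains a ball of radius $1$ and lies in a ball of
radius $n$. Put $u^*=\ep^{-1}u_\ep\circ T_\ep$. By \eqref{vol}, the density of
$Mu^*$ is at most $C$ in $D^*$. It is at least $c$ outside a set of measure
at most $C\ep^\gamma$. By (M1),
\begin{equation}\label{alek}
 1-u^*\leq C\operatorname{dist}(\cdot,\partial D^*)^{1/n},
 \qquad\text{and so}\qquad B_c\subset D^*\subset B_{2n}.
\end{equation}

\smallskip\noindent\textbf{Step 2. H\"older control of the density.}
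We claim that there is $c_1\in(0,\frac12)$ such that, after decreasing
$\ep_0$,
\begin{equation}\label{incl}
 D_{\ep/2}^+\subset(1-c_1)D_\ep^+,\qquad
 \tfrac12D_\ep^+\subset D^+_{(1/2-c_1)\ep}.
\end{equation}
The first inclusion follows from \eqref{alek}. If the second fails, there are
$\ep_j\to0$, base points $x_j$ and points $y_j\in D_j^*$ with
$u_j^*(y_j/2)\geq\frac12-\frac1j$. By \eqref{alek}, along a subsequence
$D_j^*\to D_\infty$, $y_j\to y_\infty$ and $u_j^*\to u_\infty$. The limit is
continuous on $\overline{D_\infty}$ and satisfies
\[
 c\,dy\leq Mu_\infty\leq C\,dy,\qquad u_\infty|_{\partial D_\infty}=1,\qquad
 u_\infty(0)=0,\qquad u_\infty(y_\infty/2)\geq\tfrac12 .
\]
By convexity, $u_\infty$ is affine on $[0,y_\infty]$, with value $\frac12$ at
the midpoint. The contact set of a supporting affine function at the midpoint
contains this segment. By (M3) its extreme points lie on $\partial D_\infty$,
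so $u_\infty=1$ on it. This contradiction proves \eqref{incl}.

Iterating the first inclusion gives $D_\ep^+\subset B_{C\ep^\gamma}$.
Iterating the second gives $v\leq C|y|^{1+\gamma}$ for $s\geq0$, and hence for
all $s$ by monotonicity. Since $v$ is convex and nonnegative,
\begin{equation}\label{C1}
 |Dv(y)|\leq C|y|^\gamma .
\end{equation}
By \eqref{g}, $|g-g_0|\leq C\ep^\gamma$ in $D_\ep^+$. Together with
\eqref{slab} and \eqref{vol}, this yields
\begin{equation}\label{TV}
 |Mu_\ep-g_0\,dy|(D_\ep)\leq C\ep^{n/2+\gamma}.
\end{equation}

\smallskip\noindent\textbf{Step 3. Iteration.}
Let $w_\ep$ and $\phi$ be the convex functions on $D_\ep$ with
\[
 Mw_\ep=g_0\,dy,\quad w_\ep|_{\partial D_\ep}=\ep,\qquad
 M\phi=|Mu_\ep-g_0\,dy|,\quad\phi|_{\partial D_\ep}=0 .
\]
The comparison principle gives $u_\ep+\phi\leq w_\ep$ and
$w_\ep+\phi\leq u_\ep$. By (M1), \eqref{vol} and \eqref{TV},
\begin{equation}\label{close}
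 |u_\ep-w_\ep|\leq\sup|\phi|\leq C\ep^{1+\gamma}.
\end{equation}
Consider $w^*=\ep^{-1}w_\ep\circ T_\ep$ and
$\tilde w^*=\ep^{-1}w_{\ep/2}\circ T_\ep$. The domain of $\tilde w^*$ lies in
$B_{2n}$. It contains $B_c$, by (M1) applied to
$\ep^{-1}u_{\ep/2}\circ T_\ep-\frac12$. So (M4) applies to both functions.

On the half-ball $B_{c/2}\cap T_\ep^{-1}\{s>0\}$, both functions are within
$C\ep^\gamma$ of $\ep^{-1}v\circ T_\ep$, by \eqref{close}. Taylor's formula on
a half-ball of radius $r\leq c/2$ gives
\[
 |D^2w^*(0)-D^2\tilde w^*(0)|\leq C(\ep^\gamma r^{-2}+r).
\]
Take $r$ comparable to $\ep^{\gamma/3}$ and put $Q_\ep=D^2w_\ep(0)$. Both
normalized Hessians lie between $cI$ and $CI$, so with a new $\gamma$,
\[
 (1+C\ep^\gamma)^{-1}Q_\ep\leq Q_{\ep/2}\leq(1+C\ep^\gamma)Q_\ep,\qquad
 c\,\ep I\leq T_\ep^{\top}Q_\ep T_\ep\leq C\ep I .
\]
The maps $T_{\ep_0}^{\pm1}$ are bounded, by \eqref{vol} and
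$D_{\ep_0}\subset B_2$. The product $\prod_j(1+C2^{-j\gamma})$ converges.
Hence $cI\leq Q_\ep\leq CI$ for all $\ep=2^{-j}\ep_0$. For these $\ep$, the
singular values of $T_\ep$ are comparable to $\sqrt\ep$, and \eqref{alek}
gives $B_{c\sqrt\ep}\subset D_\ep\subset B_{C\sqrt\ep}$. This is the
assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Interior smoothness is Lemma \ref{interior}. Clearly (c) implies (a), and
(a) implies (b) by Lemma \ref{classical} and uniqueness. Assume (b).

We claim that $|D^2v(0,d)|\leq C$ for all $x_0$ and all small $d>0$. If not,
choose base points $x_j$, with associated functions $v_j$, and $d_j\to0$ such
that $|D^2v_j(0,d_j)|\to\infty$. By Proposition \ref{quad}, a subsequence of
$V_j(y)=d_j^{-2}v_j(d_jy)$ converges locally uniformly in $\{s>0\}$ to a
convex function $V$ with
\[
 c|y|^2\leq V\leq C|y|^2,\qquad c\,dy\leq MV\leq C\,dy .
\]
We may assume that the tangent planes $\ell_j$ of $V_j$ at $P=(0,1)$ converge
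to a supporting function $\ell$ of $V$ at $P$. The set $\{V=\ell\}$ is
bounded, so it has an extreme point at which $s$ is maximal. There $s\geq1$,
and (M3) gives $\{V=\ell\}=\{P\}$. Hence there is $\delta>0$ with
$\{V_j<\ell_j+\delta\}\subset B_{1/2}(P)$ for large $j$. By (M3), the $V_j$
are uniformly $C^{1,\gamma}$ in the sections of height $\delta/2$. By
\eqref{Mv}, their Monge--Amp\`ere densities are uniformly H\"older continuous
there. So (M3) bounds $D^2V_j(P)=D^2v_j(0,d_j)$, a contradiction.

Every interior point of $\St$ near the boundary has the form
$Z(0,d)/|Z(0,d)|$ for some $x_0$ and small $d$. Thus $A\leq C\sigma$ in the
interior of $\St$, and the equation gives $A\geq c\sigma$. In particular
$h_K\in C^{1,1}(\St)$. By \eqref{C1}, $X=x_0$ at $y=0$. So $X_{n+1}=0$ on
$\partial\St$, which is the Robin condition.

In each chart, $g$ is now Lipschitz, and $v$ satisfies the oblique condition
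$v_s=0$ on $\{s=\varphi(t)\}$. For $C$ large, it solves
$\mathcal F(D^2v)=g^{1/n}$ in $B_1\cap\{s>\varphi(t)\}$, where
\[
 \mathcal F(Q)=\inf\bigl\{\tfrac1n\operatorname{tr}(SQ):
 \det S=1,\ C^{-1}I\leq S\leq CI\bigr\}.
\]
Being smooth inside and $C^1$ up to the boundary, $v$ is a viscosity solution
of this problem. By (M5) it is $C^{2,\gamma}$ up to the boundary. Difference
quotients and the oblique Schauder estimates \cite[Section 6.7]{GT83} then
give smoothness. This proves (c).
\end{proof}

\begin{proof}[Proof of Corollary \ref{rot}]
If $f$ depends only on $z_{n+1}$, uniqueness shows that $K$ is invariant under
rotations about the vertical axis. So $\partial F_K$ is a sphere, and Theorem
\ref{reg} applies. In the unknown $\log h$, the linearization of the logarithm
of Eq.\ \eqref{Eq} is a Neumann problem with zeroth-order coefficient $q-p<0$.
It is invertible; see \cite[Section 5]{Gao26}, where this step does not use
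the angle. The implicit function theorem and Schauder theory give smooth
solutions for nearby smooth data.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{other}}\label{se5}

\begin{proof}[Proof of Theorem \ref{main}]
Uniqueness holds for every angle, by Lemma \ref{classical} and Theorem
\ref{weak}. For $\theta<\pi/2$, a smooth solution exists by
\cite[Theorem 1.1]{Gao26} and \cite[Theorem 1.2(ii)]{HHY26}.

\smallskip\noindent\textbf{Case 1. $\theta=\pi/2$.}
Let $K$ be the generalized solution. The union of $K$ and its mirror image is
\[
 L=\{x:\ip{x'}{z'}+|x_{n+1}|z_{n+1}\leq h_K(z)\text{ for all }z\in\uS_+\}.
\]
This is a convex body with the origin in its interior, and
$h_L(z)=h_K(z',|z_{n+1}|)$. It satisfies the hypotheses of Lemma
\ref{interior} with $U=\uS$ and the Lipschitz density $f(z',|z_{n+1}|)$. So
$h_L\in C^{2,\gamma}(\uS)$ and $A>0$. By symmetry, $\nabla_\mu h_L=0$ on the
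equator. Thus $h_K$ is a classical solution on $\uS_+$. It is smooth up to the
boundary by \cite[Section 6.7]{GT83}.

\smallskip\noindent\textbf{Case 2. $\theta>\pi/2$.}
Let $\mathcal U$ be the set of measures $m_L$ with $L\in\W$ not weakly
capillary. Since \eqref{C} is a closed condition, Theorem \ref{weak} shows
that $\mathcal U$ is open in $\M$. It is invariant under multiplication by
positive constants. By uniqueness and Lemma \ref{classical}, no datum in
$\mathcal U$ has a classical solution.

If $f$ has no classical solution, take $\tilde f=f$. Otherwise let $h$ be the
solution, with $K$ and $X$ as in Lemma \ref{classical}. Choose distinct nearby
points $z_1,z_2\in\partial\St$. The height $X_{n+1}$ is continuous, vanishes
on $\partial\St$ and is positive inside. Hence there are interior points
$\zeta_1,\zeta_2$, as close to $z_1,z_2$ as we wish, with
\[
 X_{n+1}(\zeta_1)=X_{n+1}(\zeta_2)>0 .
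\]
By Lemma \ref{ridge}, we may assume $\zeta_1+\zeta_2\notin\Gamma$. The vector
$\xi=\frac12(X(\zeta_1)-X(\zeta_2))$ is horizontal and nonzero, and it can be
made arbitrarily small. Define
\[
 K_\xi=(K+\xi)\cap(K-\xi)=\bigl[\,h-|\ip\xi\cdot|\,\bigr]\in\W .
\]
The point $X(\zeta_1)-\xi=X(\zeta_2)+\xi$ lies in $K_\xi$ and has positive
height. Both $\zeta_1$ and $\zeta_2$ are normals there, and so is their sum.
By Lemma \ref{ridge}, $K_\xi$ is not weakly capillary. Thus
$m_{K_\xi}\in\mathcal U$.

Next we estimate this measure. Every point of $\Sigma_{K_\xi}$ has the form
$X(z)\pm\xi$ with $X(z)\pm2\xi\in K$, and $z$ is a normal there. As $X(z)$ is
the only maximum point of $\ip\cdot z$ on $K$, this forces $\pm\ip\xi z<0$.
So each $z$ occurs with at most one sign. Translation by $\pm\xi$ changes the
integrand of \eqref{mK} by a factor of at most $1+C|\xi|$. Therefore
\[
 m_{K_\xi}=(1+C|\xi|)\,\chi_\xi f\,d\sigma
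 \qquad\text{with}\quad0\leq\chi_\xi\leq1 .
\]
By Lemma \ref{cont}, $m_{K_\xi}(\St)\to\int f\,d\sigma$ as $\xi\to0$. We can
therefore fix $\xi$ with $\int(1-\chi_\xi)f\,d\sigma<\ep/2$.

Now $\chi_\xi f\,d\sigma\in\mathcal U$, and $\mathcal U$ is open. Let $\chi$
be smooth, with values in $(0,1]$, and sufficiently close to $\chi_\xi$ in
$L^1$. Then $\tilde f=\chi f$ satisfies $\tilde f\,d\sigma\in\mathcal U$ and
has the required properties. If $f$ is even, then $K$ is invariant under
$x'\mapsto-x'$ by uniqueness. So is $K_\xi$, and $\chi$ can be chosen even.

Finally, give the positive smooth functions the $L^r$ topology. Let
$\mathcal S$ be the set of solvable data, and let $\mathcal U_0$ be the open
set of those $f$ with $f\,d\sigma\in\mathcal U$. These sets are disjoint.
Since $0<\tilde f\leq f$ above, we have shown that
$\mathcal S\subset\overline{\mathcal U_0}$. So $\mathcal S$ lies in the
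boundary of an open set, and it is nowhere dense.
\end{proof}

For $p\leq q$ we cannot use Theorem \ref{weak}. Instead we choose data for
which every normalized limit of solutions is a polytope with a forbidden
vertex.

\begin{proof}[Proof of Theorem \ref{other}]
Let $Y\subset\partial\St$ consist of the $2n$ points
$\pm\sin\theta\,E_i+\cos\theta\,E_{n+1}$, $1\leq i\leq n$, and put
\[
 m=2n\,\delta_{E_{n+1}}+\sum_{z\in Y}\delta_z .
\]
This measure is even and satisfies \eqref{H}, and
$\int z_{n+1}\,dm=2n(1+\cos\theta)>0$. Choose even positive smooth $f_j$ with
$f_j\,d\sigma\to m$ weakly. We show that $f=f_j$ works for large $j$.

Suppose not. After passing to a subsequence and dilating, Lemma
\ref{classical} gives weakly capillary bodies $K_j\in\W$, numbers
$\lambda_j>0$ and unit vectors $u_j\in K_j$ such that
\[
 m_{K_j}=\lambda_jf_j\,d\sigma,\qquad K_j\subset\overline{B_1}.
\]
Write $\Sigma_j=\Sigma_{K_j}$, and let $V_j$ be the volume of $K_j$.

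\smallskip\noindent\textbf{Step 1. The bodies do not collapse.}
The measures $f_j\,d\sigma$ satisfy \eqref{delta} for large $j$. At points of
$\Sigma_j$ where $\ip\nu{u_j}>\delta$, we have
$\delta\leq\ip x\nu\leq|x|\leq1$. Hence
\begin{equation}\label{lam}
 \lambda_j\delta\leq C\int_{\Sigma_j}\ip x\nu\,d\Hn=C(n+1)V_j .
\end{equation}
Since $p\geq1$, we have $\ip x\nu^{1-p}\geq1$ on $\Sigma_j$. So for $\eta>0$
and every Borel set $B\subset\uS$,
\begin{equation}\label{area}
 \Hn(\{x\in\Sigma_j:|x|\geq\eta,\ \nu(x)\in B\})
 \leq C_\eta\lambda_j\int_{B\cap\St}f_j\,d\sigma .
\end{equation}

Let $w_j$ be the minimal width of $K_j$, attained in a direction $\zeta_j$,
and suppose $w_j\leq\frac14$. The body $K_j'=\frac14K_j+\frac34u_j$ lies in
$K_j\cap\{|x|\geq\frac12\}$. A line parallel to $\zeta_j$ through an interior
point of $K_j'$ meets $K_j$ in a chord of length at most $w_j$. Both endpoints
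satisfy $|x|\geq\frac14$, and at least one of them lies in $\Sigma_j$.
Projecting along $\zeta_j$ and using \eqref{area} and \eqref{lam}, we obtain
\[
 \frac{4^{-n-1}V_j}{w_j}\leq\Hn\bigl(\Sigma_j\cap\{|x|\geq\tfrac14\}\bigr)
 \leq C\lambda_j\leq CV_j .
\]
Thus $w_j\geq c$ in any case. A subsequence therefore converges to a weakly
capillary convex body $K\subset\{x_{n+1}\geq0\}$ with nonempty interior.

\smallskip\noindent\textbf{Step 2. The limit is a polytope.}
Let $U\subset\uS$ be open, with closure disjoint from $Y\cup\{E_{n+1},e\}$.
Then $\int_{U\cap\St}f_j\,d\sigma\to0$, and $\lambda_j$ is bounded by
\eqref{lam}. Convexity gives $\Hn(\partial K_j\cap B_\eta)\leq C\eta^n$.
Since the surface area measures $S_{K_j}$ converge weakly to $S_K$,
\eqref{area} implies
\[
 S_K(U)\leq\liminf_jS_{K_j}(U)\leq C\eta^n\qquad\text{for every }\eta>0 .
\]
So $S_K$ is concentrated on $Y\cup\{E_{n+1},e\}$. By Minkowski's existence
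and uniqueness theorems, $K$ is a polytope with facet normals in this set.

Take a vertex $x$ of $K$ with $x_{n+1}>0$. It lies on at least $n+1\geq3$
facets. None of them has normal $e$, because $h_K(e)=0$. So two of them have
distinct normals $z_1,z_2\in Y$. Then $z_1+z_2$ is a normal at $x$, which
contradicts Lemma \ref{ridge}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BF19} K. J. B\"or\"oczky and F. Fodor, \emph{The $L_p$ dual Minkowski
problem for $p>1$ and $q>0$}, J. Differential Equations \textbf{266} (2019),
7980--8033.

\bibitem{Caf90a} L. A. Caffarelli, \emph{A localization property of viscosity
solutions to the Monge--Amp\`ere equation and their strict convexity}, Ann. of
Math. \textbf{131} (1990), 129--134.

\bibitem{Caf90b} L. A. Caffarelli, \emph{Interior $W^{2,p}$ estimates for
solutions of the Monge--Amp\`ere equation}, Ann. of Math. \textbf{131} (1990),
135--150.

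\bibitem{Caf91} L. A. Caffarelli, \emph{Some regularity properties of solutions
of Monge Amp\`ere equation}, Comm. Pure Appl. Math. \textbf{44} (1991),
965--969.

\bibitem{Caf92} L. A. Caffarelli, \emph{The regularity of mappings with a convex
potential}, J. Amer. Math. Soc. \textbf{5} (1992), 99--104.

\bibitem{CLW21} S. Chen, J. Liu and X.-J. Wang, \emph{Global regularity for the
Monge--Amp\`ere equation with natural boundary condition}, Ann. of Math.
\textbf{194} (2021), 745--793.

\bibitem{DLL26} S. Ding, G. Li and M. Liu, \emph{Non-even capillary $L^p$
Minkowski problem for $1<p<n+1$}, arXiv:2612.33883.

\bibitem{Fig17} A. Figalli, \emph{The Monge--Amp\`ere Equation and Its
Applications}, European Mathematical Society, 2017.

\bibitem{Gao25} Y. Gao, \emph{The $L_p$ dual Minkowski problem for capillary
hypersurfaces}, arXiv:2510.12804.

\bibitem{Gao26} Y. Gao, \emph{The capillary $L_p$ dual Minkowski problem for
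$p>q$ in higher dimensions}, arXiv:2609.07158.

\bibitem{GT83} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{HHI25} J. Hu, Y. Hu and M. N. Ivaki, \emph{Capillary $L_p$ Minkowski
flows}, arXiv:2509.06110.

\bibitem{HHY26} J. Hu, Y. Hu and B. Yang, \emph{Capillary John ellipsoid theorem
with applications to capillary curvature problems}, arXiv:2603.27252.

\bibitem{HLYZ16} Y. Huang, E. Lutwak, D. Yang and G. Zhang, \emph{Geometric
measures in the dual Brunn--Minkowski theory and their associated Minkowski
problems}, Acta Math. \textbf{216} (2016), 325--388.

\bibitem{HZ18} Y. Huang and Y. Zhao, \emph{On the $L_p$ dual Minkowski problem},
Adv. Math. \textbf{332} (2018), 57--84.

\bibitem{JW07} H.-Y. Jian and X.-J. Wang, \emph{Continuity estimates for the
Monge--Amp\`ere equation}, SIAM J. Math. Anal. \textbf{39} (2007), 608--626.

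\bibitem{LZ18} D. Li and K. Zhang, \emph{Regularity for fully nonlinear elliptic
equations with oblique boundary conditions}, Arch. Ration. Mech. Anal.
\textbf{228} (2018), 923--967.

\bibitem{Lut93} E. Lutwak, \emph{The Brunn--Minkowski--Firey theory. I},
J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{LYZ18} E. Lutwak, D. Yang and G. Zhang, \emph{$L_p$ dual curvature
measures}, Adv. Math. \textbf{329} (2018), 85--132.

\bibitem{MWW25a} X. Mei, G. Wang and L. Weng, \emph{The capillary Minkowski
problem}, Adv. Math. \textbf{469} (2025), Paper No. 110230.

\bibitem{MWW25b} X. Mei, G. Wang and L. Weng, \emph{The capillary
$L_p$-Minkowski problem}, arXiv:2505.07746.

\bibitem{MWWX} X. Mei, G. Wang, L. Weng and C. Xia, \emph{Alexandrov--Fenchel
inequalities for convex hypersurfaces in the half-space with capillary
boundary II}, Math. Z. (2025).

\bibitem{Oli07} V. Oliker, \emph{Embedding $\mathbb S^n$ into $\R^{n+1}$ with
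given integral Gauss curvature and optimal mass transport on $\mathbb S^n$},
Adv. Math. \textbf{213} (2007), 600--620.

\bibitem{Sch14} R. Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.

\bibitem{WZ21} H. Wang and J. Zhou, \emph{Uniqueness and continuity of the
solution to $L_p$ dual Minkowski problem}, arXiv:2103.13075.

\bibitem{Zha17} Y. Zhao, \emph{The dual Minkowski problem for negative indices},
Calc. Var. Partial Differential Equations \textbf{56} (2017), Paper No. 18.

\end{thebibliography}
\end{document}
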